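\documentclass[10pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\la}{\Lambda}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\df}{def}

\title{Newton polygons and exponential parts\\ from G\'erard-Levelt membranes}
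\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Corel showed that the Katz rank of a meromorphic connection of rank $n$ is determined by the valuated matroid of its first $n$ iterates. We show that this matroid gives the whole Newton polygon, as the quotient of two tropical polynomials. The number $n$ is optimal: any two connections of rank $n$ have bases in which the valuated matroids of the first $n-1$ iterates coincide. The formula is a special case of a necessary and sufficient condition for a sequence of twisted G\'erard-Levelt saturations to reduce every lattice. We deduce closed formulas for super-irreducible and Levelt-Turrittin lattices, and a way to compute all the exponential parts without gauge transformations.
\end{abstract}

\tableofcontents

\section*{Introduction}

Near a singular point, taken to be $z=0$, a linear differential system of rank $n$ can be written as
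\begin{equation}\label{sd}
\theta X+AX=0\quad\text{with }\theta=z\frac{d}{dz}\text{ and }A\in M_n\big(\C((z))\big).
\end{equation}
Its formal solutions contain factors $\exp(-\int q_j\,dz/z)$, where the \emph{exponential parts} $q_1,\ldots,q_n$ are polynomials without constant term in a root of $1/z$. Their pole orders $0\le s_1\le\cdots\le s_n$ are the \emph{slopes} of the Newton polygon. The largest slope is the \emph{Katz rank}, and the sum of the slopes is the \emph{irregularity}. In general these invariants cannot be read on the entries of $A$, nor on its eigenvalues.

They are usually found by changing the system. A cyclic vector turns (\ref{sd}) into a scalar equation \cite{De}. Alternatively, successive gauge transformations lead to the irreducible forms of Moser \cite{Mo}, the super-irreducible forms of Hilali and Wazner \cite{HW}, or the $k$-simple forms of \cite{Pf,BE}. Combined with ramifications and twists, such reductions yield the exponential parts \cite{BV,Ba,Pf}.

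G\'erard and Levelt \cite{GL} work instead with the connection $\na$ attached to (\ref{sd}), and saturate an arbitrary lattice $\la$ under $\na_k=z^k\na_0$, for $k\in\N$. The index between consecutive lattices $F^\ell_k(\la)=\la+\na_k\la+\cdots+\na_k^\ell\la$ is eventually constant, and its final value is an invariant of $\na$. If this value is zero, it is reached for $\ell=n-1$. The method was developed further in \cite{Le2}.

Building on \cite{KT,JSY}, Corel \cite{Co} placed the lattices $F^\ell_k(\la)$, $\ell\le n$, in a single membrane of the Bruhat-Tits building, spanned by the columns of
\[
\bM_n=(I_n\ \ A_1\ \cdots\ A_n),\qquad A_1=A,\quad A_{j+1}=\theta A_j+AA_j .
\]
His main theorem \cite[th.~3]{Co} states that the Katz rank is the least real $k\ge0$ for which two points, representing $F^{n-1}_k(\la)$ and $F^n_k(\la)$, have the same projection on the tropical linear space of $\bM_n$.

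We show here that the membrane gives all the slopes, with their multiplicities. The valuations of the maximal minors of $\bM_\ell$ define a tropical polynomial $\tau_\ell$, and for every basis and every real $k\ge0$ we have (theorem~\ref{NP})
\begin{equation}\label{intro}
\tau_n(k)-\tau_{n-1}(k)=\sum_{j=1}^n\max(s_j-k,0).
\end{equation}
Corel's theorem describes the set where this function vanishes. The twisted forms of (\ref{intro}), which involve the same $n$ iterates, determine the $q_j$ themselves. No method based on the valuated matroid can use fewer iterates: any two connections of rank $n$ have bases in which the valuated matroids of $\bM_{n-1}$ are equal (theorem~\ref{depth}).

Formula (\ref{intro}) comes from our main result, theorem~\ref{main}. We allow saturation steps $L\mapsto L+z^k(\na_0-q)L$ in which $q$ and $k$ change from one step to the next. Such steps are indexed by the points of a tree of discs. We determine, for every connection, exactly which finite sequences of steps turn every lattice into one of minimal index at a given disc. The condition is that some $n-1$ of the steps satisfy $n-1$ explicit inequalities between lengths in the tree.

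As consequences, the membrane of any lattice contains an explicit super-irreducible lattice, and an explicit rational point whose elementary divisors are the slopes (corollary~\ref{HN}). Moreover, $n-1$ twisted steps make any lattice compatible with the Levelt-Turrittin decomposition (corollary~\ref{LT}). Section~\ref{algo} ends with a procedure that finds the exponential parts from determinants of iterates.

Several ingredients are classical. Gauss norms on differential operators, and the rescaling of a cyclic basis according to the Newton polygon, are standard tools \cite[ch.~6]{Ke}. Lattices realising the irregularity as an index go back to Deligne \cite[II, \S6]{De}; see also \cite{ES}, where they are built from the formal decomposition. For integer $k$, formula (\ref{intro}) is an effective form of the result of \cite{GL}, close to the subject of \cite{Le2}, and we claim no priority for that case. When the condition of theorem~\ref{main} fails, we determine the worst excess of the index only up to a factor $n$. We make no claim about running time.

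\section{Meromorphic connections}

Let $K=\C((z))$, with valuation $v$ and valuation ring $\mathcal O$. Let $\Kb$ be the field of Puiseux series, $\Ob$ its valuation ring and $\mm$ the maximal ideal of $\Ob$. We write $\deg a=-v(a)$ for the pole order, and $t^+=\max(t,0)$. Note that $\deg\theta a\le\deg a$ and $\theta\Ob\subset\mm$.

A \emph{connection} on a $K$-vector space $V$ of dimension $n\ge1$ is given by an additive map $\na_0:V\to V$ with $\na_0(ae)=\theta(a)e+a\na_0e$. The space $\Vb=V\otimes_K\Kb$ is then a left module over the ring $\cD$ of operators $\sum a_iT^i$, where $a_i\in\Kb$ and $Ta=aT+\theta a$, with $T$ acting as $\na_0$. We call \emph{differential module} any left $\cD$-module of finite dimension over $\Kb$. The constructions below apply to all of them.

A \emph{lattice} in a $\Kb$-vector space is the $\Ob$-span of a basis. A lattice of $V$, that is the $\mathcal O$-span of a basis of $V$, is identified with its extension to $\Vb$. Finitely many lattices are always defined over a common ring $\C[[z^{1/N}]]$, so that the usual facts on discrete valuation rings apply.

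Given a reference basis, the \emph{volume} $\vol L$ is the degree of the determinant of a basis of $L$. If $L$ is spanned by a finite family, $\vol L$ is the largest degree of a maximal minor of that family. For $L\subset L'$, the \emph{index} $[L':L]=\vol L'-\vol L$ is the length of $L'/L$ over $\C[[z^{1/N}]]$, divided by $N$. For a subspace $W$, we write $L/W$ for the image of $L$ modulo $W$. If the reference basis is adapted to $W$, then
\begin{equation}\label{add}
\vol L=\vol(L\cap W)+\vol(L/W).
\end{equation}

\subsection{Exponential parts and discs}

We use the existence of cyclic vectors \cite[II.1.3]{De}, and the following result (\cite{Le1}, \cite[ch.~3]{PS}).

\begin{thm*}[Levelt, Turrittin]
A differential module is a direct sum $\Vb=\bigoplus_q\Vb_q$ of submodules, indexed by finite sums $q$ of terms $cz^{-t}$ with $c\in\C$ and $t\in\Q_{>0}$, such that $\na_0-q$ has a constant matrix in some basis of $\Vb_q$.
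\end{thm*}

The exponential parts $q_1,\ldots,q_n$ are these $q$, repeated $\dim\Vb_q$ times. We number them so that the slopes $s_j=(\deg q_j)^+$ are nondecreasing.

By the theorem, $\Vb$ has a \emph{flag} of submodules $0=W_0\subset\cdots\subset W_n=\Vb$ with quotients of dimension one. If $f$ spans such a quotient and $\na_0f=\lambda f$, then replacing $f$ by $af$ adds $\theta a/a\in\Ob$ to $\lambda$. By the Jordan-H\"older theorem, the $n$ elements $\lambda$ given by any flag are the $q_j$ modulo $\Ob$, in some order. In particular, the exponential parts of a submodule and of the quotient together form those of $\Vb$.

\begin{lemm}\label{ann}
Every $e\in\Vb$ is killed by an operator $P=(T-\lambda_1)\cdots(T-\lambda_n)$ with $\lambda_j-q_j\in\Ob$. The module $\cD/\cD P$ has the same exponential parts as $\Vb$.
\end{lemm}

\begin{proof}
Choose a flag in which $W_j/W_{j-1}$ has exponential part $q_j$. For any $f\in W_j$ there is $\lambda_j\in q_j+\Ob$ with $(\na_0-\lambda_j)f\in W_{j-1}$. Apply this for $j=n,\ldots,1$, starting from $e$. The composition factors of $\cD/\cD P$ are the modules $\cD/\cD(T-\lambda_j)$, which gives the last assertion.
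\end{proof}

Applying the lemma to $1\in\cD/\cD Q$ shows that every nonzero operator $Q$ can be written $a(T-y_1)\cdots(T-y_m)$. We call $y_1,\ldots,y_m$ a family of \emph{roots} of $Q$.

For $q\in\Kb$ and $k\in\Q_{\ge0}$, the \emph{disc} $x=(q,k)$ is the set $\{a\in\Kb:\deg(a-q)\le k\}$, and $k(x)=k$ is its \emph{radius}. When an element $\lambda\in\Kb$ is used as a disc, it stands for $(\lambda,0)$. The smallest disc containing $x=(q,k)$ and $y=(q',k')$ has radius
\[
r(x,y)=\max(k,k',\deg(q-q')).
\]
With the distance $2r(x,y)-k(x)-k(y)$, the discs are the rational points of a metric tree, which is part of the Berkovich line \cite{BR}. The number
\begin{equation}\label{gromov}
(u|w)_x=r(x,u)+r(x,w)-r(u,w)-k(x)\ge0
\end{equation}
is the length of the common part of the segments $[x,u]$ and $[x,w]$. Finally, put
\[
\rho(x)=\sum_{j=1}^n\big(r(x,q_j)-k\big)=\sum_{j=1}^n\big(\deg(q_j-q)-k\big)^+\quad\text{for }x=(q,k).
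\]

\subsection{Twisted saturated lattices}

For a disc $x=(q,k)$ and a lattice $L$, let
\[
F_xL=L+\na_{q,k}L,\quad\text{where }\na_{q,k}=z^k(\na_0-q).
\]
By the Leibniz rule, this is the lattice spanned by the $f_i$ and the $\na_{q,k}f_i$, for any basis $(f_i)$ of $L$. It does not depend on the centre $q$ chosen in $x$. For $x=(0,k)$, the iterate $F_x^\ell\la$ is the G\'erard-Levelt lattice $F^\ell_k(\la)$. For a sequence of discs $\bx=(x_1,\ldots,x_\ell)$, we put $F_\bx=F_{x_1}\circ\cdots\circ F_{x_\ell}$ and $k(\bx)=\sum k(x_i)$.

\begin{defn}
The \emph{defect} of $L$ at $x$ is $\df_xL=[F_xL:L]-\rho(x)$. The lattice $L$ is \emph{$x$-reduced} if $\df_xL=0$.
\end{defn}

\begin{lemm}\label{defect}
For any submodule $W\subset\Vb$, one has
\[
\df_xL=\df_x(L\cap W)+\df_x(L/W)+[F_xL\cap W:F_x(L\cap W)],
\]
and the three terms on the right are nonnegative. In particular, $\df_xL\ge0$.
\end{lemm}

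\begin{proof}
We have $F_x(L\cap W)\subset F_xL\cap W$ and $F_x(L/W)=(F_xL)/W$. The identity follows from (\ref{add}) and from the additivity of $\rho$. If $L=\Ob f$ and $\na_0f=\lambda f$, then $[F_xL:L]=(\deg(\lambda-q)-k)^+$, so the defect vanishes in dimension one. Induction along a flag shows that all defects are nonnegative.
\end{proof}

\section{Tropical inequalities and lattices of operators}

For a disc $x=(q,k)$, define
\[
\deg_x\Big(\sum a_i(T-q)^i\Big)=\max_i\,(\deg a_i+ik).
\]
For $\lambda\in\Kb$, let $Q(\lambda)\in\Kb$ be the remainder in the division $Q=Q_1(T-\lambda)+Q(\lambda)$. The map $Q\mapsto Q(\lambda)$ is left $\Kb$-linear. A property holds for \emph{generic} $\lambda\in x$ if it holds for $\lambda=q+cz^{-k}$ for all but finitely many $c\in\C$. For instance, given a disc $w$, one has $r(\lambda,w)=r(x,w)$ for generic $\lambda\in x$.

\begin{lemm}\label{gauss}
Let $Q,Q'\in\cD$ be nonzero.
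\begin{enumerate}[i)]
\item $\deg_x(QQ')=\deg_xQ+\deg_xQ'$.
\item If $Q=a(T-y_1)\cdots(T-y_m)$, then $\deg_xQ=\deg a+\sum r(x,y_i)$. In particular, $\deg_x$ does not depend on the centre of $x$.
\item $\deg Q(\lambda)\le\deg_xQ$ for all $\lambda\in x$, with equality for generic $\lambda\in x$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $U=T-q$, $Q=\sum a_jU^j$ and $Q'=\sum a'_jU^j$. The product $QQ'$ is the sum of the terms $\binom jh a_j\theta^h(a'_{j'})U^{j+j'-h}$, which gives the inequality $\le$ in i). Let $i$ and $i'$ be the largest indices at which $\deg_xQ$ and $\deg_xQ'$ are attained. Apart from $a_ia'_{i'}$, every contribution to the coefficient of $U^{i+i'}$ has $j+j'\ge i+i'$ and either $j>i$ or $j'>i'$. Its degree is therefore smaller than that of $a_ia'_{i'}$. This proves i), and ii) follows.

The inequality in iii) is obtained by taking $\lambda$ as the centre. For $\lambda=q+cz^{-k}$, the remainders $b_i=U^i(\lambda)$ satisfy $b_0=1$ and $b_{i+1}=cz^{-k}b_i+\theta b_i$. Hence $b_i-c^iz^{-ik}$ has degree less than $ik$. The coefficient of $z^{-\deg_xQ}$ in $Q(\lambda)=\sum a_ib_i$ is thus a nonzero polynomial in $c$.
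\end{proof}

Let $\cD_m$ be the left $\Kb$-vector space of operators of order at most $m$, with reference basis $1,T,\ldots,T^m$, and let $\cD_{-1}=0$. For a nonempty finite set $S$ of discs and a function $\psi:S\to\Q$, put
\[
\cL_m(\psi)=\{Q\in\cD_m:\ \deg_wQ\le\psi(w)\text{ for all }w\in S\}.
\]
This is a finite intersection of lattices, hence a lattice of $\cD_m$.

\begin{lemm}\label{step}
Let $x\in S$, $m\ge0$ and $\psi^+=\psi+r(x,\cdot)$. Let $G$ be an element of $\cL_m(\psi^+)$ with maximal $\deg_x$. For generic $\lambda\in x$, one has
\[
\cL_m(\psi^+)=\cL_{m-1}(\psi)(T-\lambda)\oplus\Ob G,\qquad
\vol\cL_m(\psi^+)=\vol\cL_{m-1}(\psi)+\deg_xG .
\]
\end{lemm}

\begin{proof}
Take $\lambda\in x$ such that $\deg G(\lambda)=\deg_xG$ and $\deg_w(T-\lambda)=r(x,w)$ for all $w\in S$. By lemma~\ref{gauss}~i), the kernel of $Q\mapsto Q(\lambda)$ on $\cL_m(\psi^+)$ is $\cL_{m-1}(\psi)(T-\lambda)$. By lemma~\ref{gauss}~iii), the image is $\Ob G(\lambda)$. This gives the direct sum. The volume follows from (\ref{add}), because $1$ and the $T^i(T-\lambda)$, $i<m$, form a basis of $\cD_m$ that is unitriangular in the reference basis.
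\end{proof}

Now let
\[
\cP_x=\Ob z^{-k}+\Ob(T-q)=\{Q\in\cD_1:\deg_xQ\le k\}.
\]
The second description shows that $\cP_x$ is an $\Ob$-bimodule and that $z^t\cP_x=\cP_xz^t$. For $\bx=(x_1,\ldots,x_\ell)$, let $\cP_\bx$ be the additive span of the products in $\cP_{x_1}\cdots\cP_{x_\ell}$, with $\cP_\emptyset=\Ob$, and let $\psi_\bx(w)=\sum_ir(x_i,w)$. Since $F_xL=z^k\cP_xL$, we have
\begin{equation}\label{FP}
F_\bx\la=z^{k(\bx)}\sum_{i=1}^n\cP_\bx e_i\quad\text{for any basis }(e_i)\text{ of }\la .
\end{equation}

\begin{prop}\label{interp}
Every $Q\in\cP_\bx$ satisfies $\deg_wQ\le\psi_\bx(w)$ for all discs $w$, and for each $w$ equality holds for some $Q\in\cP_\bx$. If $S$ contains $x_1,\ldots,x_\ell$, then $\cP_\bx=\cL_\ell(\psi_\bx)$. In particular, $\cP_\bx$ and $F_\bx$ do not depend on the order of the $x_i$.
\end{prop}

\begin{proof}
The elements of $\cP_{x_i}$ have $\deg_w\le r(x_i,w)$, which gives the inequality. Equality holds for $(T-\mu_1)\cdots(T-\mu_\ell)$ with $\mu_i$ generic in $x_i$.

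We prove $\cL_\ell(\psi_\bx)\subset\cP_\bx$ by induction on $\ell$, with $S$ fixed. The case $\ell=0$ is clear. For $\ell\ge1$, let $\bx'=(x_1,\ldots,x_{\ell-1})$ and choose $G\in\cP_\bx$ with $\deg_{x_\ell}G=\psi_\bx(x_\ell)$. Lemma~\ref{step} at $x_\ell$ and the induction hypothesis give $\cL_\ell(\psi_\bx)=\cP_{\bx'}(T-\lambda)\oplus\Ob G$ for some $\lambda\in x_\ell$. This is contained in $\cP_\bx$.
\end{proof}

\section{The saturation criterion}

In this section we fix a disc $x=(q,k)$, and write $(u|w)$ for $(u|w)_x$. For two finite families of discs $\bx$ and $Y$, put
\[
g_{\bx,Y}(w)=\sum_{u\in\bx}(u|w)-\sum_{y\in Y}(y|w).
\]

\begin{lemm}\label{greedy}
Suppose that $\bx$ is nonempty, and let $y\in Y$. Choose $x_i$ in $\bx$ with $(x_i|y)$ maximal. Removing $x_i$ from $\bx$ and $y$ from $Y$ does not increase $\sup_wg_{\bx,Y}(w)$.
\end{lemm}

\begin{proof}
Let $g=g_{\bx,Y}$, let $g'=g-(x_i|\cdot)+(y|\cdot)$ be the new function, and let $t=(x_i|y)$. In a tree, the smallest of the three numbers $(u|y)$, $(y|w)$, $(u|w)$ occurs at least twice.

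If $(y|w)\le t$, then $(x_i|w)\ge(y|w)$, so $g'(w)\le g(w)$.

If $(y|w)>t$, then every $u\in\bx$ has $(u|w)=(u|y)\le t$. Let $w'$ be the point of $[x,w]$ at distance $t$ from $x$, so that $(u|w')=\min((u|w),t)$ for all discs $u$. Replacing $w$ by $w'$ leaves the sum over $\bx$ unchanged, and does not increase the terms coming from $Y$. Hence $g'(w)\le g'(w')$. Since $(y|w')=t$, the first case gives $g'(w')\le g(w')$.
\end{proof}

Let $Z=(q_1,\ldots,q_n)$ and $\bx=(x_1,\ldots,x_\ell)$ with $\ell\ge n-1$. For $I\subset\{1,\ldots,\ell\}$ with $|I|=n-1$, put $\bx_I=(x_i)_{i\in I}$ and
\[
\Delta_I=\max_{w\in\{x\}\cup\bx_I}g_{\bx_I,Z}(w),\qquad \Delta=\min_{|I|=n-1}\Delta_I .
\]
These numbers are nonnegative, since $g_{\bx_I,Z}(x)=0$.

\begin{prop}\label{cyclic}
Let $P$ be a monic operator of order $n$ such that $\cD/\cD P$ has exponential parts $Z$, and let $e$ be the class of $1$. For $\ell\ge n-1$, the lattice $L=z^{k(\bx)}\cP_\bx e$ satisfies $\df_xL=\Delta$. Moreover, $g_{\bx_I,Z}(w)\le\Delta_I$ holds for all $I$ and all discs $w$.
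\end{prop}

\begin{proof}
Let $\bx^+=(x,x_1,\ldots,x_\ell)$, and let $S$ be the set of these discs. Put $\psi=\psi_\bx$, $\psi^+=\psi_{\bx^+}$ and $m=\ell+1-n$. By lemma~\ref{gauss}, we have $\deg_wP=\psi_Z(w)$.

\emph{A formula for the defect.} By proposition~\ref{interp} and lemma~\ref{gauss}~i),
\[
\cP_\bx\cap\cD P=\cL_{m-1}(\psi-\psi_Z)P,\qquad \cP_{\bx^+}\cap\cD P=\cL_m(\psi^+-\psi_Z)P .
\]
The basis $1,\ldots,T^{n-1},P,TP,T^2P,\ldots$ of $\cD$ is unitriangular. Hence (\ref{add}) gives, with respect to the basis $e,\ldots,T^{n-1}e$,
\begin{align*}
\vol\cP_\bx e&=\vol\cL_\ell(\psi)-\vol\cL_{m-1}(\psi-\psi_Z),\\
\vol\cP_{\bx^+}e&=\vol\cL_{\ell+1}(\psi^+)-\vol\cL_m(\psi^+-\psi_Z).
\end{align*}
Let $G\in\cL_m(\psi^+-\psi_Z)$ have maximal $\deg_x$. The maximum of $\deg_x$ on $\cL_{\ell+1}(\psi^+)$ is $\psi^+(x)$, by proposition~\ref{interp}. As $F_xL=z^{k(\bx)+k}\cP_{\bx^+}e$, two applications of lemma~\ref{step} give $[F_xL:L]=\psi^+(x)-\deg_xG-nk$. Since $\rho(x)=\psi_Z(x)-nk$, we obtain
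\begin{equation}\label{defR}
\df_xL=\psi^+(x)-\deg_x(GP)=\psi^+(x)-\max\{\deg_xR:\ R\in\cP_{\bx^+}\cap\cD P\}.
\end{equation}

Next, (\ref{gromov}) gives $r(u,w)-r(u,x)=r(x,w)-k-(u|w)$ for every disc $u$. Therefore, if $R$ has order exactly $\ell+1$ and $Y$ is a family of roots of $R$, then
\begin{equation}\label{pot}
\big(\deg_wR-\psi^+(w)\big)-\big(\deg_xR-\psi^+(x)\big)=g_{\bx,Y}(w)\quad\text{for all }w .
\end{equation}

\emph{Upper bound.} Fix $I$, let $\bx_I^+=(x,\bx_I)$, and choose $t\in\Q$ with $\deg_x(z^tP)=\psi_{\bx_I^+}(x)-\Delta_I$. Identity (\ref{pot}), written for $\bx_I$, gives
\[
\deg_w(z^tP)-\psi_{\bx_I^+}(w)=g_{\bx_I,Z}(w)-\Delta_I .
\]
This is nonpositive for $w\in\bx_I^+$. By proposition~\ref{interp}, we get $z^tP\in\cP_{\bx_I^+}$, and the expression is then nonpositive for all $w$. This proves the last assertion. Multiply $z^tP$ on the left by the factors $T-\mu_i$, $i\notin I$, with $\mu_i$ generic in $x_i$. The result is an element $R$ of $\cP_{\bx^+}\cap\cD P$ with $\deg_xR=\psi^+(x)-\Delta_I$. By (\ref{defR}), $\df_xL\le\Delta_I$.

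\emph{Lower bound.} Adding $z^NT^m$ to $G$ with $N$ large if necessary, we may assume that $G$ has order exactly $m$. Let $Y$ consist of $Z$ and of $m$ roots of $G$. Since $GP\in\cP_{\bx^+}$, proposition~\ref{interp} and formulas (\ref{defR}) and (\ref{pot}) give $g_{\bx,Y}(w)\le\df_xL$ for all $w$. Use lemma~\ref{greedy} to remove the $m$ roots of $G$ one at a time. This leaves a subset $I$ with $\ell-m=n-1$ elements such that $\Delta_I\le\df_xL$.
\end{proof}

\begin{thm}\label{main}
Let $\na$ be a connection of rank $n$ on $V$, with exponential parts $q_1,\ldots,q_n$, and let $x,x_1,\ldots,x_\ell$ be discs. The lattice $F_{x_1}\cdots F_{x_\ell}\la$ is $x$-reduced for every lattice $\la$ of $V$ if and only if there is a subset $I\subset\{1,\ldots,\ell\}$ with $n-1$ elements such that
\begin{equation}\label{crit}
\sum_{i\in I}(x_i|x_h)_x\le\sum_{j=1}^n(q_j|x_h)_x\quad\text{for all }h\in I .
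\end{equation}
More precisely, the following holds.
\begin{enumerate}[i)]
\item If $\ell\ge n-1$, then $0\le\df_x(F_\bx\la)\le n\Delta$ for every lattice $\la$ of $\Vb$, and $\df_x(F_\bx\la)=\Delta$ for some lattice $\la$ of $V$.
\item If $\ell\le n-2$, then $\df_x(F_\bx\la)$ is unbounded as $\la$ ranges over the lattices of $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (\ref{crit}) means that $\Delta_I=0$, so it is enough to prove i) and ii).

Let $\ell\ge n-1$, and let $(e_i)$ be a basis of $\la$. Choose $P_i$ killing $e_i$ as in lemma~\ref{ann}. Then $\Vb$ is a quotient of $\bigoplus_i\cD/\cD P_i$. By (\ref{FP}), the lattice $F_\bx\la$ is the image of the direct sum of the lattices $z^{k(\bx)}\cP_\bx\cdot1$. This direct sum has defect $n\Delta$ by proposition~\ref{cyclic}. Lemma~\ref{defect} gives $0\le\df_x(F_\bx\la)\le n\Delta$.

Now let $\ell$ be arbitrary. Take a cyclic vector $e$ and a lattice $\la_0$ of $V$, and put $\la_N=\mathcal Oe+z^N\la_0$ for $N\in\N$. Then
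\[
F_\bx\la_N=z^{k(\bx)}\cP_\bx e+z^NF_\bx\la_0 .
\]
If $\ell\ge n-1$, the first summand is a lattice, and it contains the second one for large $N$. The defect is then $\Delta$, by proposition~\ref{cyclic}.

If $\ell\le n-1$, the first summand has rank $\ell+1$. For large $N$, a minor of largest degree uses $\ell+1$ vectors from it, so $\vol F_\bx\la_N=-(n-\ell-1)N+O(1)$. When $\ell\le n-2$, this applies both to $\bx$ and to $(x,\bx)$. Hence $[F_xF_\bx\la_N:F_\bx\la_N]=N+O(1)$.
\end{proof}

Condition (\ref{crit}) holds in particular if the $x_i$, $i\in I$, can be placed on segments $[x,q_j]$ with distinct indices $j$. It also allows steps that lie on none of these segments. For instance, let $\na$ be regular of rank $2$, $x=(0,k)$ and $x_1=(z^{-t},0)$ with $0<t<k$. Then $\Delta=(2t-k)^+$, so $F_{x_1}\la$ is stable under $\na_k$ for all $\la$ exactly when $t\le k/2$.

\section{The G\'erard-Levelt membranes}

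Fix a basis $(e_i)$ of a lattice $\la$ of $V$. For $q\in\Kb$, put $e^q_{ij}=(\na_0-q)^je_i$, and let $\bM^q_\ell$ be the matrix in the basis $(e_i)$ of the vectors $e^q_{ij}$ with $1\le i\le n$ and $0\le j\le\ell$. Its \emph{valuated matroid} assigns to a set $\omega$ of $n$ pairs $(i,j)$ the number
\[
p^q(\omega)=v\big(\det(e^q_{ij})_{(i,j)\in\omega}\big)\in\Q\cup\{\infty\}.
\]
We omit $q$ when it is zero. The columns of $\bM^q_\ell$ are linear combinations of those of $\bM_\ell$. Following \cite{Co}, the \emph{G\'erard-Levelt membrane} is the set of lattices $\sum\mathcal Oz^{-u_{ij}}e_{ij}$ with integers $u_{ij}$ and $j\le n$. Rational $u_{ij}$ give its \emph{rational points}, which are lattices of $\Vb$.

\subsection{Tropical computation of the Newton polygon}

Let $h(\omega)=\sum_{(i,j)\in\omega}j$, and consider the tropical polynomial
\[
\tau^q_\ell(k)=\max_\omega\big(-p^q(\omega)-k\,h(\omega)\big),
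\]
where $\omega$ ranges over the sets of $n$ columns of $\bM^q_\ell$. For a given $k$, a maximising set is found by the greedy algorithm for valuated matroids \cite{DW}.

\begin{thm}\label{NP}
For every basis $(e_i)$, every $q\in\Kb$, every $\ell\ge n-1$ and every real $k\ge0$, one has
\[
\tau^q_{\ell+1}(k)-\tau^q_\ell(k)=\sum_{j=1}^n\big(\deg(q_j-q)-k\big)^+ .
\]
For rational $k$ and $x=(q,k)$, this number is $[F_x^{\ell+1}\la:F_x^\ell\la]$. In particular,
\[
\tau_n(k)-\tau_{n-1}(k)=\sum_{j=1}^n(s_j-k)^+ .
\]
\end{thm}

\begin{proof}
By continuity, we may assume that $k$ is rational. Let $\bx$ consist of $\ell$ copies of $x$. By proposition~\ref{interp} with $S=\{x\}$, the module $z^{\ell k}\cP_\bx$ is spanned by the $z^{jk}(T-q)^j$ for $j\le\ell$. Hence $F_x^\ell\la$ is spanned by the $z^{jk}e^q_{ij}$, and $\vol F_x^\ell\la=\tau^q_\ell(k)$. Since $(x|w)_x=0$ for all $w$, condition (\ref{crit}) holds as soon as $\ell\ge n-1$. By theorem~\ref{main}, we get $[F_x^{\ell+1}\la:F_x^\ell\la]=\rho(x)$.
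\end{proof}

The positive slopes of $\na$ are thus the break points of $\tau_n-\tau_{n-1}$ on $(0,\infty)$. Their multiplicities are the jumps of the derivative, and the value at $0$ is the irregularity. The two projections compared in \cite[th.~3]{Co} agree exactly when $F^n_k(\la)=F^{n-1}_k(\la)$, and we recover that this happens for $k\ge s_n$. More generally, the right derivative of $\tau^q_n-\tau^q_{n-1}$ at $0$ is minus the number of $q_j$ outside $q+\Ob$. These functions therefore determine the exponential parts with their multiplicities.

\begin{ex}
Let
\[
A=\begin{pmatrix}z^{-4}&z^{-7}-z^{-8}\\ 1&z^{-3}-z^{-4}\end{pmatrix}.
\]
The eigenvalues of $A$ are $0$ and $z^{-3}$, and $A_2=\theta A+z^{-3}A$. For $k\ge0$ one finds
\[
\tau_1(k)=\max(0,\,8-k),\qquad \tau_2(k)=\max(0,\,8-k,\,11-2k,\,12-3k).
\]
The difference is $(1-k)^++(3-k)^+$, so the slopes are $1$ and $3$. Indeed, $e_1$ is killed by $T^2-z^{-3}T+4z^{-4}$.
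\end{ex}

\subsection{Optimality of the number of iterates}

By theorem~\ref{main}~ii), the formula of theorem~\ref{NP} fails for $\ell=n-2$ in some basis, for every connection of rank $n\ge2$. In fact no other formula can use fewer iterates, even to decide whether the singularity is regular.

\begin{thm}\label{depth}
Any two connections of the same rank $n$ have bases for which the valuated matroids of $\bM_{n-1}$ are equal.
\end{thm}

\begin{proof}
For either connection, take a cyclic vector $e$ and put $f_m=\na_0^me$. Let
\[
e_i=b_if_0+\sum_{d=1}^{n-1}c_{id}z^{Nd}f_d\qquad(1\le i\le n),
\]
where $b_i\in\C[z]$, $c_{id}\in\C$ and $N\in\N$ are the same for both connections and will be chosen below. Put $X_{i,d}=c_{id}$ for $d>0$, and $X_{i,-d}=\theta^db_i$ for $d\ge0$. For $j\le n-1$, the Leibniz rule gives $\na_0^je_i=\sum_{m=0}^{2n-2}\xi_{ijm}f_m$, where $\xi_{ijm}\in\C[z]$ is divisible by $z^{N(m-j)^+}$. For $m\le n-1$, it gives more precisely
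\[
\xi_{ijm}=z^{N(m-j)^+}\big(\beta_{jm}X_{i,m-j}+O(z^N)\big),
\]
with $\beta_{jm}=\binom jm$ if $m\le j$, and $\beta_{jm}=1$ otherwise.

Fix a set $\omega$ of $n$ pairs $(i,j)$ with $j\le n-1$. Define the \emph{cost} of an injection $\pi:\omega\to\N$ as $\sum(\pi(i,j)-j)^+$. Let $\nu(\omega)$ be the least cost of a bijection onto $\{0,\ldots,n-1\}$. An injection that takes some value $\ge n$ has cost at least $\nu(\omega)+1$. Indeed, since $j\le n-1$, replacing such a value by an unused one below $n$ lowers the cost. Expanding the determinant in the basis $f_0,\ldots,f_{n-1}$, we get
\begin{equation}\label{lead}
\det(\na_0^je_i)_{(i,j)\in\omega}=z^{N\nu(\omega)}\big(\Phi_\omega+O(z^{N-C})\big).
\end{equation}
Here $C\ge0$ bounds the degrees of the $n\times n$ minors of $(f_0,\ldots,f_{2n-2})$ for both connections, and
\[
\Phi_\omega=\sum_\pi\pm\prod_{(i,j)\in\omega}\beta_{j,\pi(i,j)}X_{i,\pi(i,j)-j},
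\]
the sum being over the bijections onto $\{0,\ldots,n-1\}$ of cost $\nu(\omega)$.

We claim that $\Phi_\omega$ is nonzero as a polynomial in indeterminates $X_{i,d}$. Let $\pi_0$ be the bijection that increases with the quantity $nj+i$, which takes distinct values on $\omega$. It is nondecreasing in $j$, so it has minimal cost by the convexity of $t\mapsto t^+$. The monomial attached to a bijection $\pi$ determines $\sum(\pi(i,j)-j)^2$ and $\sum i\,(\pi(i,j)-j)$. It therefore determines $\sum(nj+i)\,\pi(i,j)$. By the rearrangement inequality, $\pi_0$ is the only bijection that maximises this last sum. Its monomial occurs only once, which proves the claim.

The values $(\theta^db_i)(1)$ for $0\le d\le n-1$ can be prescribed freely. We can thus choose the $b_i$ and $c_{id}$ so that all the $\Phi_\omega$ are nonzero elements of $\C[z]$. For large $N$, the determinant (\ref{lead}) has valuation $N\nu(\omega)+v(\Phi_\omega)$ for both connections. The case $\omega_0=\{(i,0):1\le i\le n\}$ shows that $(e_i)$ is a basis. Subtracting the valuation for $\omega_0$ gives the same value $p(\omega)$ for both connections.
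\end{proof}

\subsection{Reduced lattices in the membrane}

A lattice $L$ has a basis $(f_i)$ such that $(z^{-\sigma_i}f_i)$ is a basis of $L+\na_0L$, with $0\le\sigma_1\le\cdots\le\sigma_n$. We call the $\sigma_i$ the \emph{elementary divisors} of $\na$ on $L$. The largest one is the Poincar\'e rank on $L$. Since $L+\na_kL=L+z^k(L+\na_0L)$ for $k\ge0$, lemma~\ref{defect} gives
\begin{equation}\label{hodge}
[L+\na_kL:L]=\sum_i(\sigma_i-k)^+\ge\sum_j(s_j-k)^+ .
\end{equation}
We say that a lattice of $V$ is \emph{super-irreducible} if equality holds for all $k\in\N$. Such a lattice minimises all these indices at once, which is the lattice form of the notion of \cite{HW}.

For rational numbers $0\le k_1\le\cdots\le k_{n-1}$, consider the rational point of the membrane
\[
\la_\bk=\sum_{i=1}^n\sum_{j=0}^{n-1}\Ob\,z^{k_1+\cdots+k_j}\na_0^je_i .
\]

\begin{cor}\label{HN}
\begin{enumerate}[i)]
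\item The elementary divisors of $\na$ on $\la_\bk$ are $s_1,\ldots,s_n$ for every $\la$ if and only if
\[
s_1\le k_1\le s_2\le k_2\le\cdots\le k_{n-1}\le s_n .
\]
\item There are integers $0\le k_1\le\cdots\le k_n$ such that $\sum(k_i-k)^+=\sum(s_j-k)^+$ for all $k\in\N$. For $\bk=(k_1,\ldots,k_{n-1})$, the lattice $\la_\bk$ is super-irreducible for every $\la$.
\end{enumerate}
\end{cor}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$ and $x_i=(0,k_i)$ for $i\le n-1$. By proposition~\ref{interp}, an operator $\sum_{j<n}a_jT^j$ lies in $z^{k(\bx)}\cP_\bx$ if and only if $\deg a_j\le\sum_{i<n}(k_h-k_i)^+-jk_h$ for all $j$ and all $h<n$. The minimum over $h$ of the right side is $-(k_1+\cdots+k_j)$, attained at $h=\max(j,1)$. Hence $\la_\bk=F_\bx\la$.

Put $\phi(t)=\sum_{j\le n}\max(s_j,t)-\sum_{i<n}\max(k_i,t)$. For $x=(0,k)$ and $w=(0,t)$, formula (\ref{gromov}) gives
\begin{equation}\label{axis}
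g_{\bx,Z}(w)=\phi(t)-\phi(k)-(t-k)^+ .
\end{equation}

By (\ref{hodge}), the elementary divisors are the slopes exactly when the lattice is $(0,k)$-reduced for all rational $k\ge0$. By theorem~\ref{main} and the last assertion of proposition~\ref{cyclic}, this holds for every $\la$ if and only if (\ref{axis}) is nonpositive for all $t,k\ge0$. This means that $0\le\phi'\le1$ on $(0,\infty)$. Away from the break points, $\phi'(t)=\#\{j:s_j<t\}-\#\{i<n:k_i<t\}$, and i) follows.

For $k\in\N$, the number $\rho(0,k)$ is an integer, since by theorem~\ref{NP} it is an index between lattices of $V$. The integers $d_k=\rho(0,k)-\rho(0,k+1)$ lie in $[0,n]$, are nonincreasing, and eventually vanish. Choose the $k_i$ so that $\#\{i\le n:k_i>k\}=d_k$ for all $k\in\N$. Then $\sum(k_i-k)^+=\rho(0,k)$, and so $\phi(t)=\max(k_n,t)$ for $t\in\N$. Thus (\ref{axis}) is nonpositive for $t,k\in\N$. As the $k_h$ are integers, condition (\ref{crit}) holds at $x=(0,k)$ for every $k\in\N$.
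\end{proof}

\section{An algorithm for the exponential parts}\label{algo}

It remains to extract the coefficients of the $q_j$. The two propositions below adapt to arbitrary discs properties that are known for $k$-simple systems with integer $k$ \cite{Pf,BE}. The first one is also analogous to Willis's description of the subgroups that minimise an index \cite{Wi}.

\subsection{Splitting of reduced lattices}

For a disc $x$, let $\Vb_x$ be the sum of the $\Vb_{q_j}$ with $q_j\in x$, and let $\Vb^x$ be the sum of the other components.

\begin{prop}\label{split}
If $L$ is $x$-reduced, with $x=(q,k)$, then $L=(L\cap\Vb_x)\oplus(L\cap\Vb^x)$, and $L\cap\Vb_x$ is stable under $\na_{q,k}$.
\end{prop}

\begin{proof}
The operator $\na_{q,k}$ induces an $\Ob$-linear surjection $F_xL/L\to F_x^2L/F_xL$. Hence $\df_x(F_xL)\le\df_xL$, and all the lattices $F_x^mL$ are $x$-reduced. Apply lemma~\ref{defect} to them with $W=\Vb_x$, for which $\rho(x)=0$. We get
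\[
F_x^{m+1}L\cap\Vb_x=F_x(F_x^mL\cap\Vb_x)=F_x^mL\cap\Vb_x\quad\text{for all }m\ge0 .
\]
For $m=0$, this is the stability assertion.

Let $L_0\subset L\cap\Vb^x$ be a lattice of $\Vb^x$ spanned by bases of the components $\Vb_{q_j}$ in which $\na_0-q_j$ has a constant matrix. Such bases can be multiplied by any power of $z$, so $L_0$ exists. On each component, $F_x$ multiplies $L_0$ by $z^{k-r(x,q_j)}$, and this exponent is negative. Hence the lattices $F_x^mL$ exhaust $\Vb^x$. Write $f\in L$ as $f'+f''$ with $f'\in\Vb_x$ and $f''\in\Vb^x$. For large $m$ we have $f''\in F_x^mL$, and so $f'\in F_x^mL\cap\Vb_x=L\cap\Vb_x$.
\end{proof}

\begin{cor}\label{LT}
For every lattice $\la$, the lattice $L=F_{q_1}\cdots F_{q_{n-1}}\la$ is $x$-reduced for all discs $x$. It satisfies $L=\bigoplus_q(L\cap\Vb_q)$, and each $L\cap\Vb_q$ is stable under $\na_0-q$.
\end{cor}

\begin{proof}
For $\bx=(q_1,\ldots,q_{n-1})$ and any $x$, we have $g_{\bx,Z}(w)=-(q_n|w)_x\le0$. Apply theorem~\ref{main}, and then proposition~\ref{split} at each disc $(q_j,0)$.
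\end{proof}

For a regular connection, this is the statement of G\'erard and Levelt that $F_0^{n-1}(\la)$ is stable under $\na_0$.

\subsection{Computation of the coefficients}

\begin{prop}\label{char}
Let $x=(q,k)$ and $L=F_x^{n-1}\la$, and let $\omega$ attain the maximum in $\tau^q_{n-1}(k)$. Let $\chi_x\in\C[c]$ be the coefficient of the lowest power of $z$ in
\begin{equation}\label{pencil}
\det\big(cz^{-k}e^q_{ij}-e^q_{i,j+1}\big)_{(i,j)\in\omega}.
\end{equation}
Up to a nonzero constant, $\chi_x$ is the characteristic polynomial of $\na_{q,k}$ on $L\cap\Vb_x$ modulo $\mm$. For $k>0$, its roots are the coefficients of $z^{-k}$ in $q_j-q$, for the $q_j$ that lie in $x$.
\end{prop}

\begin{proof}
The lattice $L$ is $x$-reduced by theorem~\ref{NP}. The vectors $f_{ij}=z^{jk}e^q_{ij}$ with $(i,j)\in\omega$ form a basis of $L$. Let $B$ be the matrix of $\na_{q,k}$ in this basis. We have $\na_{q,k}f_{ij}=f_{i,j+1}+jkz^kf_{ij}$, and $jkz^k\in\mm$. Up to a factor in $\Kb^*$, the determinant (\ref{pencil}) is therefore $\det(cI_n-B+E)$, where $E$ has entries in $\mm$.

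The columns of $I_n$ and $B$ span $F_xL$, so every minor of $B$ has degree at most $[F_xL:L]=\rho(x)$. It follows that $z^{\rho(x)}\det(cI_n-B)$ lies in $\Ob[c]$, and that its reduction modulo $\mm$ does not change when we add to $B$ a matrix with entries in $\mm$. A change of basis $H\in GL_n(\Ob)$ replaces $B$ by a conjugate of $B+z^k\theta(H)H^{-1}$. Since $\theta H$ has entries in $\mm$, the reduction is also independent of the basis of $L$.

Choose a basis of $L$ adapted to a flag that passes through $\Vb_x$. Then $B$ is triangular, with diagonal entries $z^k(\lambda_j-q)$, where $\lambda_j\in q_j+\Ob$. The entries with $q_j\notin x$ have positive degrees whose sum is $\rho(x)$, so they contribute a nonzero constant to the reduction. The other entries lie in $\Ob$, and reduce to the eigenvalues of $\na_{q,k}$ on $L\cap\Vb_x$ modulo $\mm$. For $k>0$, they are congruent to $z^k(q_j-q)$ modulo $\mm$.
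\end{proof}

For $x=(q_j,0)$, the roots of $\chi_x$ are the eigenvalues of the residue of $\na_0-q_j$ on the stable lattice $L\cap\Vb_{q_j}$, that is, the exponents attached to $q_j$. We obtain the following procedure, which starts from $(q,\kappa)=(0,\infty)$ and never changes the basis $(e_i)$.
\begin{enumerate}
\item Compute $\tau^q_n-\tau^q_{n-1}$. If its right derivative at $0$ is $m-n$ with $m>0$, output $q$ with multiplicity $m$, together with the roots of $\chi_{(q,0)}$.
\item For each break point $k$ of this function with $0<k<\kappa$, compute $\chi_{(q,k)}$ from (\ref{pencil}).
\item For each nonzero root $c$ of $\chi_{(q,k)}$, return to step 1 with the pair $(q+cz^{-k},k)$.
\end{enumerate}
By theorem~\ref{NP} and proposition~\ref{char}, the elements $q$ that occur are exactly the truncations of the $q_j$. The procedure therefore stops, and it returns all the exponential parts with their multiplicities and exponents. In the example above, one finds $\chi_{(0,1)}(c)=4-c$ up to sign, so the exponential part of slope $1$ is $4z^{-1}$.

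\end{document}
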